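\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DA}{\mathrm{D}(A)}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Fractional Skorokhod problem driven by\\ a maximal monotone operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multivalued equation
\[
dx_t+A(x_t)(dt)\ni b(x_t)\,dt+\sigma(x_t)\,dB_t ,
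\]
where $A$ is maximal monotone and $B$ is a fractional Brownian motion with Hurst index $H$.

For additive trace-class noise in an infinite dimensional Hilbert space, the Yosida penalization converges for every $A$, with no condition on its domain, if and only if $H\ge 1/2$. This follows from a theorem on general Gaussian inputs.

For state-dependent noise the equation is ill posed for every $H\neq1/2$, in particular in the whole Young range $H>1/2$. This already happens for normal reflection in a fixed convex cone of $\R^8$ with $b,\sigma\in C_b^\infty$. One choice of coefficients gives two strong solutions with different laws, and another gives no strong solution.
\end{abstract}

\textbf{AMS Classification subjects}: 60H10, 60G22, 34A60, 47H05.\smallskip

\textbf{Keywords or phrases}: Skorokhod problem; maximal monotone operators; fractional Brownian motion; Yosida approximation; pathwise uniqueness.

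\section{Introduction}

Let $A:\HH\rightrightarrows\HH$ be a maximal monotone operator with domain $\DA$ in a real separable Hilbert space $\HH$. We consider the Skorokhod problem
\begin{equation}\label{add}
dx_t+A(x_t)(dt)\ni dm_t,\qquad x_0=m_0\in\overline{\DA},
\end{equation}
and its state-dependent version
\begin{equation}\label{mult}
dx_t+A(x_t)(dt)\ni b(x_t)\,dt+\sigma(x_t)\,dB_t .
\end{equation}
Our subject is how far monotonicity alone makes these problems well posed when the noise is not a semimartingale. The model case is a fractional Brownian motion (fBm) $B$ with Hurst index $H\in(0,1)$.

If $\mathrm{Int}(\DA)\neq\emptyset$, problem (\ref{add}) can be solved path by path. This is due to R\u{a}\c{s}canu \cite{Ra} and C\'epa \cite{Ce} for continuous inputs, and to Maticiuc, R\u{a}\c{s}canu, S\l omi\'nski and Topolewski \cite{MRST} for c\`adl\`ag inputs. The authors of \cite{MRST} stress that the interior condition is restrictive in infinite dimensions, and they present their results as a step towards removing it. In \cite{BaRa,Ra} and in Gess and T\"olle \cite{GT} it is replaced by structural conditions on $A$, together with spatial regularity of the input. For Wiener noise this regularity can be dropped by It\^o's formula, a tool which is missing for fBm. Barbu and R\"ockner \cite{BaRo} treat subdifferentials with linear multiplicative Wiener noise. Garrido, P\'erez-Aros and Staudigl \cite{GPS} treat Wiener noise in $\R^d$ by passing to the affine hull of $\DA$.

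Equation (\ref{mult}) raises a difficulty already in $\R^d$, for $A=\partial I_K$, that is, for normal reflection in a closed convex set $K$. For $H=1/2$ and Lipschitz coefficients there is a unique strong solution (Tanaka \cite{Ta}; see also \cite{Ce}). For $H>1/2$, solutions exist path by path; see Ferrante and Rovira \cite{FR}, Aida \cite{Ai}, and Castaing, Marie and Raynaud de Fitte \cite{CMR}. Uniqueness was proved by Falkowski and S\l omi\'nski \cite{FS} when $K$ is a product of intervals, and for rougher signals by Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT} on a half-line. Gassiat \cite{Ga} found an equation in a half-plane for which uniqueness fails along the paths of fBm with $H<1/2$, while it holds for $H>1/2$. To our knowledge, uniqueness and the existence of adapted solutions for fBm with $H>1/2$ in a general convex set have remained open.\medskip

We prove two results.\smallskip

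\noindent$(\mathbf{I})$ Let $m-m_0$ be a continuous centered Gaussian process whose Wiener integrals of deterministic contractions are bounded in $L^2$. Then, for \emph{every} maximal monotone $A$, the Yosida and the piecewise linear approximations of (\ref{add}) converge to the same process. For noise whose coordinates are multiples of independent copies of a process with stationary increments, the condition is also necessary. For trace-class fBm it reads $H\geq1/2$ (Theorems \ref{thmA} and \ref{thmA2}).\smallskip

\noindent$(\mathbf{II})$ Let
\begin{equation}\label{K}
K=\R^2\times[0,\infty)^3\times L\subset\R^8,\qquad L=\big\{y\in\R^3:y_3\ge(y_1^2+y_2^2)^{1/2}\big\},
\end{equation}
let $A=\partial I_K$, and let $B$ be a real fBm with any $H\neq1/2$. There are $b,\sigma\in C_b^\infty$ for which (\ref{mult}) has two strong solutions with different laws. There are other $b,\sigma\in C_b^\infty$ for which it has no strong solution (Theorem \ref{thmB}). Thus Tanaka's theorem holds only for $H=1/2$.\medskip

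Section 2 contains the proof of $(\mathbf I)$. It rests on a dimension-free maximal inequality for nonexpansive maps perturbed by dependent Gaussian vectors. Section 3 contains the proof of $(\mathbf{II})$ and is independent of Section 2. The Gaussian tools are collected in the Annexes.\medskip

We write $\|x\|_T=\sup_{t\le T}|x_t|$, and $\Var(k)$ for the total variation of $k$ on the interval under consideration. The orthogonal projection on a closed convex set $D$ is $\Pi_D$. For a partition $\pi$ of $[0,T]$, $\|\pi\|$ is its largest step and $m^\pi$ is the piecewise linear interpolation of $m$ along $\pi$. The class $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives. The constant $C$ may change from line to line.

\subsection{Survey on the deterministic problem}

Let $J_\varepsilon=(I+\varepsilon A)^{-1}$ and $A_\varepsilon=(I-J_\varepsilon)/\varepsilon$, for $0<\varepsilon\le1$. For continuous $m$ we denote by $x^\varepsilon(m)$ the solution of the penalized equation
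\begin{equation}\label{pen}
x^\varepsilon_t+\int_0^tA_\varepsilon(x^\varepsilon_s)\,ds=m_t,\qquad t\in[0,T].
\end{equation}

\begin{proposition}[{see \cite[Chapter III]{Br}}]\label{classical}
If $m\in W^{1,1}([0,T];\HH)$ and $m_0\in\overline{\DA}$, then $x^\varepsilon(m)$ converges uniformly to the generalized solution $x(m)$ of (\ref{add}), which takes values in $\overline{\DA}$. For constant $m$ we have $x_t(m)=S_A(t)m_0$, where $S_A$ is the semigroup generated by $-A$.
\end{proposition}

\begin{proposition}[{see \cite{Ta,Ce,MRST}}]\label{SP}
Let $K\subset\R^d$ be closed and convex with nonempty interior, and let $m$ be continuous with $m_0\in K$. There is a unique continuous pair $(x,k)$ such that $x_t\in K$, $x+k=m$, $k_0=0$, $\Var(k)<\infty$ and
\[
\int_s^t\langle x_r-z,dk_r\rangle\ge0\qquad\text{for all }s\le t,\ z\in K .
\]
The map $m\mapsto x$ is continuous and non-anticipating. If two inputs differ by a constant, the distance between the two solutions is nonincreasing in time.
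\end{proposition}

We call $x$ the reflection of $m$ in $K$. By uniqueness, reflection in a product of convex sets is performed in each factor separately.

\section{The Skorokhod problem with additive Gaussian input}

In this section $A$ is an arbitrary maximal monotone operator and $m_0\in\overline{\DA}$. A \emph{Gaussian input} is a centered Gaussian process $G$ with paths in $C([0,T];\HH)$ and $G_0=0$.

\begin{definition}
The semivariation $[G]_{s,t}$ of $G$ on $[s,t]$ is given by
\[
[G]_{s,t}^2=\sup\E\Big|\sum_kU_k(G_{t_k}-G_{t_{k-1}})\Big|^2,
\]
where the supremum is over the partitions $(t_k)$ of $[s,t]$ and the deterministic linear contractions $U_k:\HH\to\ell^2$. We set $[G]=[G]_{0,T}$. For a centered Gaussian vector $\xi=(\xi_1,\dots,\xi_n)$ in $\HH^n$ we set likewise $[\xi]^2_{a,b}=\sup\E|\sum_{a<k\le b}U_k\xi_k|^2$ and $[\xi]=[\xi]_{0,n}$.
\end{definition}

The semivariation is a seminorm, and it does not increase when $G$ is composed with a linear contraction.

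\begin{lemma}\label{semi}
$(j)$ $[G]^2_{r,s}+[G]^2_{s,t}\le[G]^2_{r,t}$ for $r\le s\le t$, and similarly for $[\xi]^2$.

\noindent$(jj)$ $[G^\pi]\le[G]$ for every partition $\pi$.

\noindent$(jjj)$ If $[G]<\infty$ and $P_n$ are orthogonal projections with $P_nG_t\to G_t$ for all $t$, then $[G-P_nG]\to0$.
\end{lemma}

\begin{proof}
For $(j)$, use contractions with orthogonal ranges on the two intervals. For $(jj)$, a sum formed with $G^\pi$ equals a sum formed with $G$, in which the contractions are averaged over the intervals of $\pi$. For $(jjj)$, contractions of the form $z\mapsto(U_k'P_nz,U_k''(z-P_nz))\in\ell^2\oplus\ell^2$, taken on a common refinement of two partitions, give
\[
[P_nG]^2+[G-P_nG]^2\le[G]^2 .
\]
By Fatou's lemma, $\liminf_n[P_nG]\ge[G]$.
\end{proof}

The next inequality replaces It\^o's formula. Its proof applies a dilation of Sz.-Nagy type to the linearized dynamics. For linear stochastic convolutions, dilations were used by Hausenblas and Seidler \cite{HS}.

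\begin{proposition}\label{key}
Let $T_1,\dots,T_n:\HH\to\HH$ be nonexpansive maps with $T_k0=0$, let $\xi$ be a centered Gaussian vector in $\HH^n$, and let $z_0=0$, $z_k=T_kz_{k-1}+\xi_k$. Then, with an absolute constant $C$,
\[
\E|z_n|^2\le[\xi]^2\qquad\text{and}\qquad\E\max_{k\le n}|z_k|^4\le C[\xi]^4 .
\]
\end{proposition}

\begin{proof}
Replace $T_k$ and $\xi_k$ by $PT_kP$ and $P\xi_k$, with $P$ an orthogonal projection of finite rank. Then mollify the maps and subtract their values at $0$. By Fatou's lemma, we may therefore assume that $\HH=\R^d$ and that the $T_k$ are smooth.

Write $\xi_k=\Gamma_k\gamma$, where $\gamma$ is a standard Gaussian vector. Let $\gamma'$ be an independent copy of $\gamma$, let $\xi'_k=\Gamma_k\gamma'$, and let $\E'$ denote integration in $\gamma'$ only. Put $u_k=T_kz_{k-1}$, $L_k=DT_k(z_{k-1})$ and $M=\max_k|z_k|$. The $L_k$ are linear contractions, $|u_k|\le|z_{k-1}|$, and $M\in L^4$.\smallskip

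\noindent\textbf{Step 1.} Fix isometries $\iota_1,\dots,\iota_{n+1}:\R^d\to\ell^2$ with mutually orthogonal ranges, and define
\[
V_n=\iota_{n+1},\qquad V_{k-1}=V_kL_k+\iota_k(I-L_k^*L_k)^{1/2}.
\]
By backward induction, $V_k$ is an isometry whose range is orthogonal to the ranges of $\iota_1,\dots,\iota_k$. Hence $V_k^*V_j=L_k\cdots L_{j+1}$ for $j<k$. The derivative of $u_k$ with respect to $\gamma$ in the direction $\gamma'$ is therefore
\begin{equation}\label{dil}
Du_k\,\gamma'=\sum_{j<k}L_k\cdots L_{j+1}\xi'_j=V_k^*Y_{k-1},\qquad\text{where }Y_k=\sum_{j\le k}V_j\xi'_j .
\end{equation}
The $V_j$ do not depend on $\gamma'$. So, for fixed $\gamma$, the vector $Y_b-Y_a$ is Gaussian, and $\E'|Y_b-Y_a|^2\le[\xi]_{a,b}^2$, $\E'|Y_b-Y_a|^4\le3[\xi]_{a,b}^4$. Lemma \ref{semi}-$(j)$ and Proposition \ref{moricz} from the Annexes give
\begin{equation}\label{maxY}
\E'\max_k|Y_k|^2\le C[\xi]^2 .
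\end{equation}

\noindent\textbf{Step 2.} Let $F_{a,b}=\sum_{a<k\le b}\Gamma_k^*u_k$ and $\Delta_{a,b}=\langle F_{a,b},\gamma\rangle-\operatorname{tr}DF_{a,b}$. By (\ref{dil}),
\[
2\operatorname{tr}DF_{0,b}=\E'\sum_{k\le b}2\langle Y_{k-1},V_k\xi_k'\rangle=\E'|Y_b|^2-\sum_{k\le b}\E|\xi_k|^2 .
\]
Summing the inequalities $|z_k|^2\le|z_{k-1}|^2+2\langle u_k,\xi_k\rangle+|\xi_k|^2$, we obtain
\begin{equation}\label{energy}
|z_b|^2\le2\Delta_{0,b}+[\xi]^2+\sum_{k\le b}\big(|\xi_k|^2-\E|\xi_k|^2\big).
\end{equation}
Since $\E\Delta_{0,n}=0$, the first assertion follows.\smallskip

\noindent\textbf{Step 3.} For deterministic vectors $h_k$,
\[
\Big|\sum_{a<k\le b}\Gamma_k^*h_k\Big|^2=\E\Big(\sum_{a<k\le b}\langle h_k,\xi_k\rangle\Big)^2\le[\xi]_{a,b}^2\max_k|h_k|^2 .
\]
Hence $|F_{a,b}|\le[\xi]_{a,b}M$. By (\ref{dil}) and (\ref{maxY}), also $|DF_{a,b}|_{\mathrm{HS}}^2=\E'|DF_{a,b}\gamma'|^2\le C[\xi]_{a,b}^2[\xi]^2$. Proposition \ref{meyer} yields
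\[
\|\Delta_{a,b}\|_{L^4}\le C[\xi]_{a,b}\big(\|M\|_{L^4}+[\xi]\big).
\]
As $\Delta_{a,b}=\Delta_{0,b}-\Delta_{0,a}$, Proposition \ref{moricz} bounds the $L^4$ norm of $\max_b|\Delta_{0,b}|$ by $C[\xi](\|M\|_{L^4}+[\xi])$. The $L^2$ norm of $\sum_k|\xi_k|^2$ is at most $\sqrt3\sum_k\E|\xi_k|^2\le\sqrt3[\xi]^2$. Now (\ref{energy}) gives
\[
\|M\|_{L^4}^2=\|M^2\|_{L^2}\le C[\xi]\big(\|M\|_{L^4}+[\xi]\big),
\]
and so $\|M\|_{L^4}\le C[\xi]$.
\end{proof}

\begin{corollary}\label{indep}
Let $N$ be a Gaussian input and let $m$ be a continuous process independent of $N$. Then, for all $\varepsilon$ and $t$,
\[
\E|x_t^\varepsilon(m+N)-x_t^\varepsilon(m)|^2\le[N]^2,\qquad\E\|x^\varepsilon(m+N)-x^\varepsilon(m)\|_T^4\le C[N]^4 .
\]
\end{corollary}

\begin{proof}
By conditioning we may take $m$ deterministic. The explicit Euler scheme for (\ref{pen}) with step $h\le\varepsilon$ uses the nonexpansive map $I-hA_\varepsilon=(1-h/\varepsilon)I+(h/\varepsilon)J_\varepsilon$. The difference between the schemes for $m+N$ and for $m$ is thus a sequence $(z_k)$ as in Proposition \ref{key}, and the $\xi_k$ are the increments of $N$. Since $A_\varepsilon$ is Lipschitz, the schemes converge uniformly as $h\to0$. We conclude by Fatou's lemma.
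\end{proof}

We also need a supply of inputs which can be handled path by path. The following lemma is the argument of \cite[Section 2.2]{Ra}, applied in finitely many directions.

\begin{lemma}\label{finite}
Let $V$ be a finite dimensional subspace of $\operatorname{span}(\DA-\DA)$. For every $w\in C([0,T];V)$ with $w_0=0$, the functions $x^\varepsilon(m_0+w)$ converge uniformly as $\varepsilon\to0$, and the limit depends continuously on $w$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_d\in\DA$ such that $V\subset\operatorname{span}\{z_i-z_j\}$, and choose $a_i\in A(z_i)$. Since $A_\varepsilon y\in A(J_\varepsilon y)$,
\[
\langle A_\varepsilon y,y-z_i\rangle\ge\langle a_i,J_\varepsilon y-z_i\rangle\ge-C(1+|y|).
\]
The numbers $\langle A_\varepsilon y,y-z_i\rangle+C(1+|y|)$ are nonnegative, so their differences $\langle A_\varepsilon y,z_j-z_i\rangle$ are bounded by their sum. Let $\bar z$ be the mean of the $z_i$. We get $c_0>0$ and $C$, independent of $\varepsilon$, such that
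\[
c_0|\Pi_VA_\varepsilon y|\le\langle A_\varepsilon y,y-\bar z\rangle+C(1+|y|),\qquad y\in\HH .
\]
Fix $\tilde w\in C^1([0,T];V)$ and suppose that $\|w-\tilde w\|_T\le c_0/2$. Put $x=x^\varepsilon(m_0+w)$ and $y=x-w+\tilde w-\bar z$. Then $y'=\tilde w'-A_\varepsilon x$, whence
\[
\langle y,y'\rangle+\frac{c_0}2|\Pi_VA_\varepsilon x|\le C(1+|y|).
\]
By Gronwall's lemma, $\int_0^T|\Pi_VA_\varepsilon x|\,dt\le C$, where $C$ depends on $\tilde w$ but not on $\varepsilon$ or $w$. If $\hat w$ is a second such function, with solution $\hat x$, the monotonicity of $A_\varepsilon$ gives
\[
|x_t-\hat x_t-w_t+\hat w_t|^2\le2\int_0^t\langle A_\varepsilon x-A_\varepsilon\hat x,w-\hat w\rangle\,ds\le C\|w-\hat w\|_T .
\]
So the maps $w\mapsto x^\varepsilon(m_0+w)$ are equicontinuous. By Proposition \ref{classical}, they converge on a dense set.
\end{proof}

\begin{theorem}[Convergence results]\label{thmA}
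Assume that:

\noindent$(i)$ $A$ is maximal monotone and $m_0\in\overline{\DA}$;

\noindent$(ii)$ $m=m_0+G$, where $G$ is a Gaussian input with $[G]<\infty$.

\noindent Then there is a continuous process $x$, adapted to $G$ and with values in $\overline{\DA}$, such that:

\noindent$(j)$ $\E\|x^\varepsilon(m)-x\|_T^2\to0$ as $\varepsilon\to0$;

\noindent$(jj)$ $\E\|x(m^\pi)-x\|_T^2\to0$ as $\|\pi\|\to0$;

\noindent$(jjj)$ $\E|x_t-S_A(t)m_0|^2\le[G]^2$ and $\E\|x-S_A(\cdot)m_0\|_T^4\le C[G]^4$, with an absolute constant $C$.
\end{theorem}

\begin{proof}
By Corollary \ref{indep}, Lemma \ref{semi}-$(jj)$ and Fatou's lemma, both families of approximations are bounded in $L^4(\Omega;C([0,T];\HH))$. It suffices to show that they converge in probability to the same limit. Assertion $(jjj)$ then follows from Corollary \ref{indep}.\smallskip

\noindent\textbf{Step 1.} Let $\HH_0$ be the closed span of $\DA-\DA$, and let $P=\Pi_{\HH_0}$. If $e\perp\HH_0$, then $A+e=A$ by maximality, so that $A_\varepsilon(y+e)=A_\varepsilon y+e/\varepsilon$. Consequently
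\[
x^\varepsilon(m)=x^\varepsilon(m_0+PG)+O^\varepsilon,\qquad\text{where }O^\varepsilon_t+\frac1\varepsilon\int_0^tO^\varepsilon_s\,ds=(I-P)G_t ,
\]
and $\|O^\varepsilon\|_T\to0$ for every path. Applied to $m^\pi$, this gives $x(m^\pi)=x(m_0+PG^\pi)$. We may thus assume that $G$ takes values in $\HH_0$.\smallskip

\noindent\textbf{Step 2.} Choose increasing finite dimensional subspaces $V_n\subset\operatorname{span}(\DA-\DA)$ whose union is dense in $\HH_0$. Write $G=F+R$ with $F=\Pi_{V_n}G$. The processes $F$ and $R$ are correlated, so Corollary \ref{indep} does not apply to them directly. Take an independent copy $(F',R')$ of $(F,R)$ and, for $a\in(0,1)$, put
\[
N=aF'-a^{-1}R',\qquad\tilde F=F+aF',\qquad\tilde R=R-a^{-1}R' .
\]
Then $G+N=\tilde F+\tilde R$, and $N$ is independent of $G$. The cross-covariances of $\tilde F$ and $\tilde R$ cancel, so these two processes are independent as well. Two applications of Corollary \ref{indep} give
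\begin{equation}\label{close}
\big(\E\|x^\varepsilon(m)-x^\varepsilon(m_0+\tilde F)\|_T^4\big)^{1/4}\le C\big([N]+[\tilde R]\big)\le C\big(a[G]+3a^{-1}[R]\big).
\end{equation}
By Lemma \ref{semi}-$(jjj)$, the right-hand side is arbitrarily small if we choose first $a$ and then $n$. The process $\tilde F$ takes values in $V_n$, so $x^\varepsilon(m_0+\tilde F)$ converges for every path to some $\tilde x$, by Lemma \ref{finite}. Hence $x^\varepsilon(m)$ is Cauchy in probability. We call its limit $x$.

By Lemma \ref{semi}-$(jj)$, estimate (\ref{close}) remains true for $m^\pi$ and $\tilde F^\pi$. Letting $\varepsilon\to0$, we see that its right-hand side bounds the $L^4$ norms of both $\|x-\tilde x\|_T$ and $\|x(m^\pi)-x(m_0+\tilde F^\pi)\|_T$. Finally $x(m_0+\tilde F^\pi)\to\tilde x$ for every path, by Lemma \ref{finite}. This proves $(jj)$.
\end{proof}

We call $x$ the \emph{generalized solution} of (\ref{add}). When $\mathrm{Int}(\DA)\ne\emptyset$, it coincides with the pathwise solution of \cite{Ra,MRST}, by $(jj)$ and the continuity of the Skorokhod map. We show next that condition $(ii)$ is sharp.

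Let $g$ be a real continuous centered Gaussian process with stationary increments and $g_0=0$. Its spectral measure is the symmetric measure $\nu$ for which $\E|\int h\,dg|^2=\int|\widehat h|^2d\nu$ whenever $h$ has bounded variation and compact support.

\begin{theorem}\label{thmA2}
Let $\dim\HH=\infty$ and $G=\sum_i\sqrt{q_i}\,g^ie_i$, where $(e_i)$ is an orthonormal basis, the $g^i$ are independent copies of $g$, $q_i\ge0$, $q_1>0$ and $\sum_iq_i<\infty$. The following are equivalent:

\noindent$(j)$ $\sup_{\omega\in\R}\nu([\omega,\omega+1])<\infty$;

\noindent$(jj)$ $[G]<\infty$;

\noindent$(jjj)$ for every maximal monotone $A$ and every $m_0\in\overline{\DA}$, $x_T^\varepsilon(m_0+G)$ converges in probability.

\noindent If $g$ is an fBm, these conditions hold if and only if $H\ge1/2$.
\end{theorem}

\begin{proof}
$(j)\Rightarrow(jj)$. For a step function $h$ supported in $[0,T]$,
\[
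\int|\widehat h|^2d\nu\le C\sum_{l\in\mathbb Z}\sup_{[l,l+1]}|\widehat h|^2\le C\int\big(|\widehat h|^2+|\widehat h'|^2\big)d\omega\le C\int_0^Th^2dt .
\]
Applying this to each coordinate, we get
\[
\E\Big|\sum_kU_k(G_{t_k}-G_{t_{k-1}})\Big|^2\le C\sum_iq_i\sum_k|U_ke_i|^2(t_k-t_{k-1})\le CT\sum_iq_i .
\]

$(jj)\Rightarrow(jjj)$ is contained in Theorem \ref{thmA}.

$(jjj)\Rightarrow(j)$. We have $\varphi(\omega):=\E|\int_0^Te^{i\omega s}dg_s|^2\ge\frac{T^2}2\nu([\omega-\frac1T,\omega+\frac1T])$. If $(j)$ fails, there are $\omega_l$ with $\varphi(\omega_l)\ge2^l$. Identify $\HH$, as a real Hilbert space, with $\ell^2(\mathbb C)$ in such a way that $e_1=(2^{-l/2})_{l\ge1}$. Take the skew-adjoint operator $A=\operatorname{diag}(i\omega_l)$ and $m_0=0$. Then $x_T^\varepsilon=\int_0^Te^{-(T-s)A_\varepsilon}dG_s$ is a centered Gaussian vector. By the independence of the $g^i$ and Fatou's lemma,
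\[
\liminf_{\varepsilon\to0}\E|x_T^\varepsilon|^2\ge q_1\sum_l2^{-l}\varphi(\omega_l)=\infty .
\]
Gaussian vectors which converge in probability converge in $L^2$, so $(jjj)$ fails.

For fBm, $\nu(d\omega)=c_H|\omega|^{1-2H}d\omega$, and $(j)$ means $H\ge1/2$.
\end{proof}

\begin{example}\rm
Trace-class fBm with $H\geq1/2$ can be reflected in every nonempty closed convex subset of $\HH$. More generally, it can drive the gradient flow of every proper convex lower semicontinuous function, such as the total variation or the Dirichlet energy with an obstacle in $L^2$. No further spatial regularity of the noise is needed.
\end{example}

\section{The problem with state-dependent noise}

In this section $H\neq1/2$ is fixed, $B$ is a real fBm, and $K$ and $L$ are the cones (\ref{K}). We consider
\begin{equation}\label{RSDE}
dx_t+\partial I_K(x_t)(dt)\ni b(x_t)\,dt+\sigma(x_t)\,dw_t,\qquad x_0=0,\quad t\in[0,1].
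\end{equation}

\begin{definition}
Let $w\in C([0,1];\R)$. A continuous function $x$ is a solution of (\ref{RSDE}) if the Riemann--Stieltjes integrals $\int_0^t\sigma(x)\,dw$ exist and $x$ is the reflection in $K$ of $\int_0^\cdot b(x)\,dt+\int_0^\cdot\sigma(x)\,dw$. A strong solution is a continuous process which is adapted to the usual augmentation of the filtration of $B$ and is almost surely a solution for $w=B$.
\end{definition}

For $H>1/2$ this definition includes all solutions in the sense of Young. Along the solutions that we construct, $\sigma(x)$ has bounded variation, so the integral is elementary for every $H$.

Reflection cannot increase the distance between two solutions, but on a curved boundary it can rotate their difference with almost no loss. We use the cone $L$ to rotate this difference according to the most recent increment of $B$. Consecutive increments are correlated, so one component of the difference, integrated against $dB$, becomes much larger than the difference itself. The same correlation underlies Rogers' arbitrage \cite{Ro}. As in \cite{Ga}, the amplification is repeated on intervals which accumulate at $t=0$. Here it carries one bit from each interval to the next. Flipping the bit at random gives a version of Tsirelson's equation \cite{Ts}.

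\subsection{Rolling on the circular cone}

For $\varphi\in\R$ consider the orthogonal vectors
\[
e(\varphi)=(\cos\varphi,\sin\varphi,1),\qquad e'(\varphi)=(-\sin\varphi,\cos\varphi,0),\qquad\mathbf n(\varphi)=(\cos\varphi,\sin\varphi,-1).
\]
The vector $\mathbf n(\varphi)$ is an outward normal to $L$ at the points $Re(\varphi)$, $R>0$. Define
\[
f(\theta)=\tfrac1{\sqrt2}\sin\tfrac\theta{\sqrt2}\,\cos\theta-\cos\tfrac\theta{\sqrt2}\,\sin\theta .
\]
We have $f(0)=0$ and $f'(0)=-1/2$. We fix $\Theta\in C_c^\infty(\R)$ which agrees near $0$ with the local inverse of $f$.

\begin{lemma}\label{roll}
There are absolute constants $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, $\rho>0$ and $|\alpha|\le\delta^4$. Let $\theta,\lambda$ be smooth functions on $[0,T]$, $T\le1$, such that
\[
\theta_0=0,\qquad|\theta'|\le1/\delta,\qquad0\le\lambda\le\delta^2,\qquad\lambda=\delta^2\text{ wherever }\theta'\ne0 .
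\]
Let $(y,k)$ solve the Skorokhod problem in $L$ with
\[
m_0=\rho\,\Pi_L(1,\alpha,1),\qquad m'=\rho\big(\theta'e'(\theta)+\lambda\mathbf n(\theta)\big).
\]
Then $|y|\le2\rho$ and $\Var(k)\le\rho$, and the first coordinate of $y$ is
\[
y_1=\rho\big(\cos\theta+\alpha f(\theta)+E\big),\qquad\text{with }|E|+|E'|\le C\delta^5 .
\]
\end{lemma}

\begin{proof}
We look for the solution in the form $y=\rho Re(\theta+\psi)$. The initial values are $R=(1+\sqrt{1+\alpha^2})/2$ and $\psi=\arctan\alpha$. Decomposing $m'=y'+k'$ along $e$, $e'$ and $\mathbf n$ at the angle $\theta+\psi$ leads to
\begin{gather}
2R'=\theta'\sin\psi+\lambda(\cos\psi-1),\qquad R(\theta'+\psi')=\theta'\cos\psi-\lambda\sin\psi,\label{ode}\\
k'=\tfrac\rho2\big(\theta'\sin\psi+\lambda(1+\cos\psi)\big)\,\mathbf n(\theta+\psi).\label{push}
\end{gather}
Solve (\ref{ode}) and put $\zeta=\sqrt2(R-1)+i\psi$. For small $\zeta$,
\[
\zeta'=-\tfrac i{\sqrt2}\theta'\zeta+O\big(|\theta'||\zeta|^2+\lambda|\zeta|\big).
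\]
Hence $\omega=e^{i\theta/\sqrt2}\zeta$ satisfies $|\omega'|\le C\delta^6$ as long as $|\omega|\le2\delta^4$. Also $|\omega_0-i\alpha|\le C\delta^8$. For small $\delta$ the solution of (\ref{ode}) therefore exists on $[0,T]$, and
\begin{equation}\label{om}
|\omega|\le2\delta^4,\qquad|\omega-i\alpha|+|\omega'|\le C\delta^6 .
\end{equation}
In particular $|\theta'\sin\psi|\le2\delta^3$, so the coefficient of $\mathbf n$ in (\ref{push}) is nonnegative. Thus $(y,k)$ is the solution of the Skorokhod problem, and the bounds on $|y|$ and $\Var(k)$ follow.

The quantity $R\cos(\theta+\psi)$ is a smooth function $\Phi(\theta,\omega)$, whose derivatives are bounded for $|\omega|\le1$. For $\omega=i\alpha$ we have $R=1+\frac\alpha{\sqrt2}\sin\frac\theta{\sqrt2}$ and $\psi=\alpha\cos\frac\theta{\sqrt2}$. So $\Phi(\theta,i\alpha)-\cos\theta-\alpha f(\theta)$ is $O(\alpha^2)$, together with its derivative in $\theta$. By (\ref{om}), $|E|\le C\delta^6$ and $|E'|\le C(|\omega'|+|\theta'|\delta^6)\le C\delta^5$.
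\end{proof}

\begin{remark}\label{cone}\rm
Let $c$ be continuous and nondecreasing with $c_0=0$. The reflection in $L$ of $c_tY$ is $c_t\Pi_LY$, because $Y-\Pi_LY$ is normal to $L$ along the ray through $\Pi_LY$. The reflection $y$ of $m_0-c_t(0,0,1)$ satisfies $d|y|^2\le-2y_3\,dc\le-\sqrt2|y|\,dc$, and so $|y_t|\le(|m_0|-c_t/\sqrt2)^+$.
\end{remark}

\subsection{The coefficients}

Fix $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$, and $\bar\chi\in C_c^\infty((1,4))$ with $0\le\bar\chi\le1$ and $\bar\chi=1$ on $[2,3]$. Let $z\mapsto\hat z$ be a nondecreasing function in $C_b^\infty(\R)$ which is the identity on $[-1,1]$. Set
\[
r_1=H(2H-1)\iint\chi(t)\chi(t')|1+t-t'|^{2H-2}\,dt\,dt' .
\]
The hypothesis $H\ne1/2$ is used only through $r_1\neq0$. The construction also depends on a function $c$, which is either $c\equiv1$ or $c=\cos$. Define
\begin{gather*}
t_n=2^{-n},\quad\ell_n=t_n/8,\quad\mu_n=2^{-n^2},\quad\delta_n=2^{-n^3},\quad\eta_n=2^{-n^{13/4}},\quad\rho_n=2^{-n^{7/2}},\\
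\beta_n=\frac{\rho_n\delta_n^4}{\mu_n},\qquad\Lambda_n=\frac{2^n\beta_{n-1}}{\mu_n^3\beta_n},\qquad N_n=\frac{\ell_n}{4\delta_n},\qquad\kappa_n=\frac{\Lambda_n}{N_n\delta_n^{2H}r_1}.
\end{gather*}
In the list $\ell_n,\mu_n,\delta_n,\eta_n,\rho_n$, each sequence tends to zero faster than every power of the preceding one. Moreover $1\le\Lambda_n\le2^{Cn^{5/2}}$ for large $n$, so that
\begin{equation}\label{slow}
\Lambda_n\ell_n^{-1}\delta_n^{a}\to0\qquad\text{for every }a>0 .
\end{equation}

We call $[t_n,t_{n-1}]$ \emph{stage $n$}. We use only the stages $n\ge n_0$, where $n_0$ is a large deterministic integer, and within a stage we usually omit the index $n$. Stage $n$ consists of eight consecutive intervals $I_1,\dots,I_8$ of length $\ell$. Put
\[
a_j(t)=\frac1\ell\,\chi\Big(\frac{t-t_n}\ell-j+1\Big),\qquad\bar a(t)=\bar\chi\Big(\frac{t-t_n}\ell\Big).
\]
Thus $a_j$ is supported in $I_j$ and has integral $1$, while $\bar a$ is supported in $I_2\cup I_3\cup I_4$ and equals $1$ on $I_3$. The interval $I_3$ consists of $N$ cycles, each made of four steps of length $\delta$. Put
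\[
\chi_j(t)=\chi\Big(\frac{t-t_n-2\ell}\delta-j\Big)\quad(0\le j<4N),\qquad\Xi_l=\sum_{i<N}\chi_{4i+l}\quad(0\le l\le3),
\]
and
\[
\theta(t,u,v)=\Theta\Big(\kappa\,c(v/\eta^2)\,(\hat u/\eta-1)\,\Xi_2(t)\Big).
\]

We write a point of $K$ as $x=(\tau,v,u,p,q,y)$, with $\tau,v\in\R$, $u,p,q\ge0$ and $y\in L$. The first coordinate is a clock: $d\tau=dt$, and we write $t$ for $\tau$. In stage $n$ the other components of $b$ and $\sigma$ are defined by
\begin{equation}\label{sys}
\begin{aligned}
dv&=\eta\,a_1\,dw,\\
du+dk^u&=\eta\delta^{-1}(\Xi_0-2\Xi_3)\,dt+\eta\,\Xi_1\,dw,\\
dy+dk^y&=\Big[a_1\cdot\big(\rho,\ \mu(\hat p-\tfrac12\beta_n),\ \rho\big)+\rho\big(\partial_t\theta\,e'(\theta)+\delta^2\bar a\,\mathbf n(\theta)\big)-4\rho\,a_5\cdot(0,0,1)\Big]dt,\\
dq+dk^q&=\rho(a_1-a_5-a_7)\,dt-\mu\,\bar a\,(\hat y_1-\rho\cos\theta)\,dw,\\
dp+dk^p&=\big[-\beta_na_5+(\beta_{n-1}-\mu\hat q)\,a_6\big]dt .
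\end{aligned}
\end{equation}
Here $k^u,k^y,k^q,k^p$ are the reflection terms. For $t\le0$ and for $t\ge t_{n_0-1}$ these components are zero. The coordinate $p$ stores the bit, $u$ records the latest increment of $w$, $q$ collects the amplified signal, and $v$ decides whether the bit is flipped.

\begin{lemma}\label{smooth}
$(j)$ $b,\sigma\in C_b^\infty(\R^8;\R^8)$.

\noindent$(jj)$ For every continuous $w$ and every initial point of $K$ with $\tau=t_n$, the equation has a unique solution on $[t_n,1]$. It depends on the data in a measurable and non-anticipating way, and $\sigma(x)$ has bounded variation.
\end{lemma}

\begin{proof}
$(j)$ The coefficients in (\ref{sys}) belong to $C_b^\infty$ in each stage and vanish near its endpoints. It suffices to show that their derivatives of any fixed order tend to zero uniformly as $n\to\infty$. The terms containing $\theta$ carry the factor $\rho$, and differentiation costs a power of $1/\eta$. The terms in the equation for $u$ carry the factor $\eta$, and differentiation costs a power of $1/\delta$. Every other term carries a factor at most $\mu$, and differentiation costs a power of $1/\ell$.

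$(jj)$ The components are found one after another by Proposition \ref{SP}. The inputs of $v$ and $u$ are given. Both are constant on each step in which $\Xi_2$ does not vanish, so $t\mapsto\theta(t,u_t,v_t)$ is smooth, with derivative $\partial_t\theta(t,u_t,v_t)$. On $I_1\cup\dots\cup I_5$ the input of $p$ is given. It determines the input of $y$, which is absolutely continuous. So $y$ has bounded variation, and it determines the input of $q$. On $I_6\cup I_7\cup I_8$ the inputs of $y$ and $q$ are given, and $q$ determines the input of $p$.
\end{proof}

From now on $v$ denotes the solution of the first equation in (\ref{sys}) with $v_0=0$. For stage $n$ define the following functions of $w$:
\[
c_n=c(v_{t_{n-1}}/\eta_n^2),\qquad\xi_j=\int\chi_j\,dw,\qquad Q_n=\frac1{N\delta^{2H}r_1}\sum_{i<N}\xi_{4i+1}\xi_{4i+2}.
\]
Let $\gamma=\frac12\min(H,1-H)$. We say that $w$ is \emph{$n$-regular} if
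\[
\sup_{t\le1}|w_t|\le n,\qquad\sup_{|t-t'|\le\delta_n}|w_t-w_{t'}|\le\delta_n^{H-\gamma},\qquad|Q_n-1|\le4^{-n},\qquad|c_n|\ge2^{3-n}.
\]
Let $\mathcal R_n$ be the set of paths which are $j$-regular for all $j\ge n$. By Lemma \ref{regular} from the Annexes, $\PP(B\in\mathcal R_n)\to1$. For $s\in[0,1]$, let $z_n(s)$ be the point of $K$ with
\[
\tau=t_n,\qquad v=v_{t_n},\qquad p=\beta_ns,\qquad u=q=0,\qquad y=0 .
\]

\begin{proposition}\label{stage}
Let $w$ be $n$-regular, $n\geq n_0$, and let $s\in[0,1]$. The solution which starts from $z_n(s)$ is at time $t_{n-1}$ at the point $z_{n-1}(\Psi_n(s))$, where
\begin{equation}\label{Psi}
\Psi_n(s)=\Pi_{[0,1]}\big(1+2^nc_n(s-\tfrac12)+\epsilon\big)\qquad\text{for some }|\epsilon|\le\tfrac14 .
\end{equation}
In this stage, $\sup|(u,p,q,y)|$, $\Var(k)$ and $\Var(\sigma(x))$ are at most $2^{-n}$. Moreover,
\begin{equation}\label{bit}
\text{if }|s-\tfrac12|\ge\tfrac14,\quad\text{then}\quad\Psi_n(s)=\begin{cases}1,&\text{if }c_n(s-\frac12)>0,\\0,&\text{if }c_n(s-\frac12)<0.\end{cases}
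\end{equation}
\end{proposition}

\begin{proof}
The coordinates $u,p,q,y_1$ found below stay in $[-1,1]$, so the truncations are inactive. All estimates hold once $n_0$ is large enough, uniformly in $w$ and $s$.\smallskip

\noindent\textbf{Step 1.} Integration by parts shows that the integral of $\chi_j$ against $dw$ over any interval is at most $C\delta^{H-\gamma}<1$ in absolute value. In cycle $i$, the coordinate $u$ therefore rises from $0$ to $\eta$, moves to $\eta(1+\xi_{4i+1})$ without touching $0$, stays there for one step, and is pushed back to $0$. The argument of $\Theta$ along the solution is thus
\[
h=\kappa c_n\sum_{i<N}\xi_{4i+1}\chi_{4i+2},\qquad\text{and}\qquad\int h\,dw=c_n\Lambda Q_n .
\]
By (\ref{slow}), $|h|+\delta|h'|\le C\Lambda\ell^{-1}\delta^{1-H-\gamma}\to0$. Hence $f(\theta)=h$ and $|\theta'|\le1/\delta$.\smallskip

\noindent\textbf{Step 2.} Let $\alpha=\delta^4(s-\frac12)$, so that $\mu(p-\frac12\beta_n)=\rho\alpha$ on $I_1$. By Remark \ref{cone}, $y=\rho\,\Pi_L(1,\alpha,1)$ at the end of $I_1$. On $I_2\cup I_3\cup I_4$, Lemma \ref{roll} applies with $\lambda=\delta^2\bar a$. It gives
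\[
y_1-\rho\cos\theta=\rho(\alpha h+E),\qquad|E|+|E'|\le C\delta^5,\qquad|y|\le2\rho .
\]
On $I_5$, $y$ returns to $0$, by Remark \ref{cone} again.\smallskip

\noindent\textbf{Step 3.} At the end of $I_1$ we have $q=\rho$. On $I_2\cup I_3\cup I_4$ the input of $q$ is
\[
Z_t=-\mu\rho\int_{t_n+\ell}^t(\alpha h+\bar aE)\,dw .
\]
Integration by parts gives $|Z_t|\le Cn\rho\delta^3<\rho$, so $q$ is not reflected there. Let $Z$ be the value of $Z_t$ at the end of $I_4$. Since $\rho\delta^4=\mu\beta_n$ and $|\int\bar aE\,dw|\le Cn\delta^5$,
\[
-\frac{\mu Z}{\beta_{n-1}}=\frac{2^n}\Lambda\Big((s-\tfrac12)c_n\Lambda Q_n+O(n\delta)\Big)=2^nc_n(s-\tfrac12)+\epsilon,
\]
where $|\epsilon|\le2^{-n}+Cn2^n\delta\le\frac14$. At the end of $I_5$ we have $q=Z^+$ and $p=0$. At the end of $I_6$ we have $p=(\beta_{n-1}-\mu Z^+)^+$, which is (\ref{Psi}). On $I_7$, $q$ returns to $0$.

These formulas bound the supremum and the two variations by $C(\eta/\delta+\beta_{n-1})\le2^{-n}$. Finally, if $|s-\frac12|\ge\frac14$, then $|2^nc_n(s-\frac12)|\ge2$, and (\ref{bit}) follows from (\ref{Psi}).
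\end{proof}

\subsection{Non-uniqueness and absence of strong solutions}

We first describe all the solutions which start at time $0$.

\begin{lemma}\label{all}
Let $w\in\mathcal R_n$, $n\ge n_0$.

\noindent$(j)$ If $(s_j)_{j\ge n}\subset[0,1]$ and $s_{j-1}=\Psi_j(s_j)$ for all $j>n$, then (\ref{RSDE}) has a solution with $x_{t_j}=z_j(s_j)$ for all $j\ge n$.

\noindent$(jj)$ Every solution of (\ref{RSDE}) is of this form.
\end{lemma}

\begin{proof}
$(j)$ Concatenate the solutions of Proposition \ref{stage}, and continue after $t_n$ by Lemma \ref{smooth}. The bounds in Proposition \ref{stage} show that $x_t\to0$ as $t\to0$, and that $k$ and $\sigma(x)$ have bounded variation on $[0,1]$. We can therefore let $j\to\infty$ in the equation on $[t_j,1]$.

$(jj)$ Let $x$ be a solution and let $j\ge n$. Since $\hat q\ge0$, the last equation in (\ref{sys}) gives
\[
(p_{t_{j-1}}-\beta_{j-1})^+\le(p_{t_j}-\beta_j)^+ .
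\]
The right-hand side tends to $0$ as $j\to\infty$, so $p_{t_j}\in[0,\beta_j]$ for all $j\ge n$.

By Step 1 of the previous proof, the reflection of the input of $u$, started from $0$ at time $t_j$, vanishes at time $t_{j-1}$. Proposition \ref{SP} then gives $u_{t_{j-1}}\le u_{t_j}$. Since $u_{t_j}\to0$, we get $u_{t_j}=0$ for all $j\ge n$. Now the input of $y$ is the one treated in Step 2, and the same argument gives $y_{t_j}=0$. Then the input of $q$ is the one treated in Step 3, and $q_{t_j}=0$. Thus $x_{t_j}=z_j(s_j)$ with $s_j=p_{t_j}/\beta_j$, and Proposition \ref{stage} applies.
\end{proof}

\begin{theorem}\label{thmB}
Let $H\in(0,1)$, $H\ne1/2$, and let $b,\sigma\in C_b^\infty(\R^8;\R^8)$ be given by (\ref{sys}).

\noindent$(j)$ If $c\equiv1$, equation (\ref{RSDE}) has two strong solutions which almost surely differ on every interval $[0,t]$, $t>0$, and which have different laws.

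\noindent$(jj)$ If $c=\cos$, equation (\ref{RSDE}) has at least two solutions for almost every path of $B$, but it has no strong solution.
\end{theorem}

\begin{proof}
$(j)$ For $i\in\{0,1\}$ let $X^{i,n}$ be the solution on $[t_n,1]$ which starts from $z_n(i)$. It is adapted, by Lemma \ref{smooth}. If $B\in\mathcal R_n$, then $\Psi_j(i)=i$ for all $j\ge n$, by (\ref{bit}). Hence $X^{i,j}=X^{i,n}$ on $[t_n,1]$ for all $j\ge n$. The limit $X^i=\lim_jX^{i,j}$, with $X^i_0=0$, therefore exists almost surely and is adapted. It is a solution by Lemma \ref{all}-$(j)$. For this solution, $p_{t_j}/\beta_j=i$ for all large $j$, almost surely.\smallskip

$(jj)$ If $w\in\mathcal R_n$ and $j\ge n$, then $\Psi_j$ permutes $\{0,1\}$ by (\ref{bit}). It is the identity on this set if $c_j>0$, and the transposition if $c_j<0$. So Lemma \ref{all}-$(j)$ provides one solution with $s_n=0$ and another with $s_n=1$.

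Suppose now that a strong solution exists. Write $\Pi_{[0,1]}(p_{t_j}/\beta_j)=S_j(B)$, where $S_j$ is a Borel function on $C([0,1];\R)$. Consider the shifts
\[
g_j(t)=\eta_j\ell_j\,g(t/\ell_j),\qquad\text{where }g=-\pi\,\frac{\chi'(\cdot-8)}{\int(\chi')^2}.
\]
The function $g_j$ is supported in the interior of the interval $I_1$ of stage $j$, and $\int a_1\,dg_j=\pi\eta_j$ there. By Lemma \ref{shift}, the law of $B+g_j$ is equivalent to that of $B$ and converges to it in total variation. In particular, by Lemma \ref{all}-$(jj)$, the relations $S_{i-1}=\Psi_i(S_i)$, $i>n$, hold almost surely for the path $B+g_j$ whenever it belongs to $\mathcal R_n$. Since the solution is adapted and $g_j$ vanishes on a neighbourhood of $[0,t_j]$,
\begin{equation}\label{adapted}
S_j(B+g_j)=S_j(B)\qquad\text{almost surely.}
\end{equation}
Adding $g_j$ to $w$ increases $v_t$ by $\pi\eta_j^2$ for all $t\ge t_{j-1}$. Therefore
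\begin{equation}\label{flip}
c_j(w+g_j)=-c_j(w),\qquad|c_i(w+g_j)-c_i(w)|\le\pi\eta_j^2/\eta_i^2<2^{3-i}\quad(n_0\le i<j).
\end{equation}

Fix $n\ge n_0$ with $\PP(B\in\mathcal R_n)\ge0.99$. For $j>n$ let $\Omega_j$ be the event that both $B$ and $B+g_j$ belong to $\mathcal R_n$. Then $\liminf_j\PP(\Omega_j)\ge0.98$.

By (\ref{adapted}) and (\ref{flip}), the number $c_j(S_j-\frac12)$ is nonnegative for at least one of the paths $B$ and $B+g_j$. On $\Omega_j$, formula (\ref{Psi}) then gives $S_{j-1}\ge\frac34$ for that path. By the convergence in total variation,
\[
\liminf_{j\to\infty}\PP\big(S_j(B)\ge\tfrac34\big)\ge0.49 .
\]
On $\Omega_j\cap\{S_j(B)\ge\frac34\}$, relations (\ref{bit}), (\ref{adapted}) and (\ref{flip}) give $\{S_{j-1}(B),S_{j-1}(B+g_j)\}=\{0,1\}$. For $n<i<j$ the sign of $c_i$ is the same for both paths, by (\ref{flip}) and regularity. So $\Psi_i$ is the same permutation of $\{0,1\}$ for both, and the two values remain different down to the index $n$. Consequently
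\[
\liminf_{j\to\infty}\PP\big(|S_n(B+g_j)-S_n(B)|=1\big)\ge0.47 .
\]
This contradicts Lemma \ref{shift}, by which $S_n(B+g_j)\to S_n(B)$ in probability.
\end{proof}

Combining Theorem \ref{thmB} with the results of \cite{Ta,Ce} for the It\^o equation, we obtain the following.

\begin{corollary}
Consider the equations with coefficients in $C_b^\infty$, driven by an fBm with index $H$ and normally reflected in a closed convex subset of a Euclidean space with nonempty interior. Each of the following properties holds for all these equations if and only if $H=1/2$: existence of a strong solution, pathwise uniqueness, uniqueness in law.
\end{corollary}

\begin{remark}\rm
In the example, $\sigma$ is degenerate and $K$ is neither smooth nor polyhedral. Theorem \ref{thmB} makes no assertion about elliptic $\sigma$ or about smooth domains.
\end{remark}

\section{Annexes}

\subsection{Two inequalities}

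\begin{proposition}[{Meyer; see \cite[Section 1.5]{Nu}}]\label{meyer}
Let $\gamma$ be a standard Gaussian vector in $\R^d$, let $F:\R^d\to\R^d$ be smooth and Lipschitz, and let $\Delta=\langle F(\gamma),\gamma\rangle-\operatorname{tr}DF(\gamma)$. Then $\E\Delta=0$ and, with $C$ independent of $d$,
\[
\E\Delta^4\le C\big(\E|F(\gamma)|^4+\E|DF(\gamma)|_{\mathrm{HS}}^4\big),
\]
where $|\cdot|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm.
\end{proposition}

The second inequality is due to M\'oricz \cite{Mo}. We recall its proof, since we use it for vectors.

\begin{proposition}\label{moricz}
Let $Y_0,\dots,Y_n$ be random vectors in a separable Hilbert space. Suppose that $\E|Y_b-Y_a|^4\le\omega(a,b)^2$ for $a<b$, where $\omega\ge0$ and $\omega(a,b)+\omega(b,c)\le\omega(a,c)$ for $a\le b\le c$. Then $\E\max_k|Y_k-Y_0|^4\le C\,\omega(0,n)^2$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
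We argue by induction on $n$, and we may assume that $\omega(0,n)=1$. Let $h$ be the first index with $\omega(0,h)>1/2$. Then $\omega(0,h-1)$ and $\omega(h,n)$ are at most $1/2$, and
\[
\max_k|Y_k-Y_0|\le|Y_h-Y_0|+\Big(\max_{k<h}|Y_k-Y_0|^4+\max_{k\ge h}|Y_k-Y_h|^4\Big)^{1/4}.
\]
The $L^4$ norm of the right-hand side is at most $1+(C/2)^{1/4}$. This is at most $C^{1/4}$ if $C$ is large.
\end{proof}

\subsection{Fractional Brownian motion}

We use the notation of Section 3.

\begin{lemma}\label{regular}
Almost surely, $B$ is $n$-regular for all large $n$.
\end{lemma}

\begin{proof}
The first two conditions hold for large $n$, because $B$ is H\"older continuous of every order less than $H$.

By self-similarity and stationarity of the increments, $\E\xi_j\xi_{j+k}=\delta^{2H}r_k$, where $r_0>0$ and
\[
r_k=H(2H-1)\iint\chi(t)\chi(t')|k+t-t'|^{2H-2}\,dt\,dt',\qquad k\ge1 .
\]
This formula is valid for all $H$, because the supports of $\chi_j$ and $\chi_{j+k}$ are disjoint. Thus $\E Q_n=1$ and $|r_k|\le C(1+k)^{2H-2}$. Wick's formula gives
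\[
\E(Q_n-1)^2\le\frac C{N_n}\sum_{k<N_n}(1+k)^{4H-4}\le CN_n^{-\gamma}.
\]
So the probabilities $\PP(|Q_n-1|>4^{-n})\le C16^nN_n^{-\gamma}$ are summable.

The last condition needs a proof only for $c=\cos$. The variable $v_{t_{n-1}}$ is a sum, over $j\ge n$, of jointly Gaussian centered variables with standard deviations $r_0^{1/2}\eta_j\ell_j^{H-1}$. The term $j=n$ dominates the sum of the others, so $v_{t_{n-1}}/\eta_n^2$ has variance at least $1$ for large $n$. Its density modulo $\pi$ is then bounded by an absolute constant, and $\PP(|c_n|<2^{3-n})\le C2^{-n}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{shift}
Let $g\in C_c^\infty((0,\infty))$ and $g_j(t)=\eta_j\ell_jg(t/\ell_j)$. The law of $B+g_j$ on $C([0,1];\R)$ is equivalent to that of $B$ and converges to it in total variation. For every bounded Borel function $S$, $S(B+g_j)\to S(B)$ in probability.
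\end{lemma}

\begin{proof}
We have $g(0)=0$ and $\int|\widehat g(\omega)|^2|\omega|^{1+2H}d\omega<\infty$. By the spectral representation of fBm, $g$ belongs to its Cameron--Martin space. By self-similarity, the norm of $g_j$ in that space is at most $C\eta_j\ell_j^{1-H}$, which tends to $0$. The first assertion now follows from the Cameron--Martin formula.

Let $\tilde S$ be bounded and continuous. Since $g_j\to0$ uniformly, the first assertion gives
\[
\limsup_{j\to\infty}\E|S(B+g_j)-S(B)|\le2\,\E|S(B)-\tilde S(B)| .
\]
The right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
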